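# A short proof of the central limit theorem for common jumps under irregular and asynchronous observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Vetter test the null hypothesis of common jumps in a bivariate Itô semimartingale with a ratio of two asynchronous power variations. We give a short proof of their central limit theorem. A single expansion on the merged observation grid reduces the statistic to a sum over the large jumps, and this reduction needs only second moments of increments. The argument works under weaker conditions, for every frequency ratio $k\ge2$, and also in the univariate case. The same tools give the level and the consistency of their bootstrap test, whose statement needs some corrections.

*Keywords and Phrases:* Asynchronous observations; bootstrap; common jumps; Itô semimartingale; stable convergence

*AMS Subject Classification:* 60F05, 62G10 (primary); 62M05 (secondary)

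## 1 Introduction

Jumps can be detected by comparing power variations at two sampling frequencies. Aït-Sahalia and Jacod (2009) used this idea for one process, and Jacod and Todorov (2009) for common jumps of two processes, both on regular grids. Martin and Vetter (2017), cited as MV below, extended it to irregular and asynchronous observations by summing over overlapping intervals as in Hayashi and Yoshida (2005). Martin (2019) gives a book-length account of this area.

The central result of MV is their Theorem 3.8, a stable central limit theorem under the null hypothesis of common jumps. Its proof splits the process into four parts, discretizes the volatility and passes through four successive approximations, with mixed moment estimates over partly overlapping intervals. For the convergence at the jump times and for the denominator it refers to Martin and Vetter (2018).

We instead expand each summand over the cells of the merged grid. A monomial in which no cell occurs three times is negligible by second moment bounds alone. The other monomials cancel between the two frequencies, except for one explicit sum. That sum is cubic in the increment over a cell, so a pathwise bound removes the small jumps. This replaces the mixed moment estimates of MV. It also avoids Itô's formula, which controls the small jumps on synchronous grids in Jacod and Protter (2012, Section 5.1) and Guo (2026).

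The treatment of the finitely many large jumps uses known ideas, which we prove in the form needed. Freezing the volatility after enlarging the filtration follows Jacod and Protter (2012, Proposition 4.4.10), and the pathwise bound is familiar from their laws of large numbers. Lemma 4.3 is a variant of the device of deleting Brownian increments near the jump times; compare Jacod and Protter (1998). Condition (2.2) below and its use come from Bibinger and Vetter (2015).

Section 2 states the central limit theorem, and Section 3 treats the bootstrap test, which is Theorem 3.12 of MV. The proof of the central limit theorem is complete at the end of Section 4.1. Section 4.2 and the appendix concern only the test. We do not revisit the univariate test, the finite sample corrections or Poisson sampling.

## 2 The statistic under the null hypothesis

### 2.1 Settings and test statistic

Let $X=(X^{(1)},X^{(2)})=(Y,Z)$ be the Itô semimartingale
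$$X=X_0+\int_0^\cdot b_s\,ds+\int_0^\cdot\sigma_s\,dW_s+(\delta 1_{\{\|\delta\|\le1\}})\star(\mu-\nu)+(\delta 1_{\{\|\delta\|>1\}})\star\mu .$$
Here $W$ is a bivariate Brownian motion and $\mu$ is a Poisson random measure with compensator $\nu=ds\otimes\lambda(dz)$. Put $c=\sigma\sigma^*$. For a process $U$ and an interval $I=(s,t]$ write $U(I)=U_t-U_s$, and extend this additively to unions of intervals.

At stage $n$ the component $X^{(l)}$ is observed at times $0=t^{(l)}_0<t^{(l)}_1<\dots$. The observation intervals are $I^{(l)}_i=(t^{(l)}_{i-1},t^{(l)}_i]$, taken to be empty for $i\le0$. We abbreviate $I_i=I^{(1)}_i$ and $J_j=I^{(2)}_j$. The mesh is $h_n=\max_{i,l}|I^{(l)}_i\cap[0,T]|$.

Let $\mathcal P_m$ be the set of pairs $I=(t^{(1)}_{i-m},t^{(1)}_i]$, $J=(t^{(2)}_{j-m},t^{(2)}_j]$ with $i,j\ge m$ and $\emptyset\ne I\cap J\subset[0,T]$. For $f(y,z)=y^2z^2$ and a fixed $k\ge2$ set
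$$V_m=\sum_{(I,J)\in\mathcal P_m}Y(I)^2Z(J)^2,\qquad \Phi_n=\frac{V_k}{k^2V_1},\qquad B_T=\sum_{s\le T}f(\Delta X_s).$$
The null hypothesis is the event $\Omega^{(CoJ)}=\{B_T>0\}$.

A *cell* is a set $C=I_i\cap J_j$ with $(I_i,J_j)\in\mathcal P_1$. We write $i_l(s)$ and $i_l(C)$ for the index of the observation interval of $X^{(l)}$ containing $s$ or $C$.

**Condition 2.1.** The drift $b$ is locally bounded and $\sigma$ is càdlàg. We have $\|\delta(s,z)\|\le\Upsilon_s\gamma(z)$, where $\Upsilon$ is locally bounded and $\gamma$ is a bounded deterministic function with $\int\gamma^2d\lambda<\infty$. The scheme is exogenous: the probability space is a product, with $X$, its components and its filtration on the first factor and the scheme on the second. The observation times entering $V_1$ and $V_k$ are bounded in probability.

The $\sigma$-algebra of the first factor is denoted by $\mathcal X$. The last two requirements belong to the framework of MV, who introduce the product space in their Section 2.3 and state their moment estimates on $[0,T]$.

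### 2.2 Central limit theorem

The scheme near a time $s$ is described by $\Lambda_n(s)=(\Lambda_n^-(s),\Lambda_n^+(s))$, where
$$\Lambda_n^\pm(s)_{ll'}=n\sum_{r,r'=1}^{k-1}(k-r)(k-r')\,\big|I^{(l)}_{i_l(s)\pm r}\cap I^{(l')}_{i_{l'}(s)\pm r'}\big|,\qquad l,l'=1,2. \tag{2.1}$$
Consider one or several sequences $\xi_n^{(l)}$ of random functions on $[0,T]$, independent of $\mathcal X$. We say that they *converge at uniform times* to probability kernels $\Gamma^{(l)}$ if
$$\int_{[0,T]^P}g(s)\,\mathbb E\prod_{p=1}^P\phi_p\big(\xi_n^{(l_p)}(s_p)\big)\,ds\longrightarrow\int_{[0,T]^P}g(s)\prod_{p=1}^P\int\phi_p(x)\,\Gamma^{(l_p)}(s_p,dx)\,ds \tag{2.2}$$
for all $P$, all labels $l_p$ and all bounded continuous $g$ and $\phi_p$.

**Condition 2.2.** Condition 2.1 holds, and

(i) $h_n=o_{\mathbb P}(n^{-1/2})$;

(ii) $n\sum_{\mathcal P_1\cup\mathcal P_k}|I||J|=O_{\mathbb P}(1)$;

(iii) $\Lambda_n$ converges at uniform times to a kernel $\Gamma$ with uniformly bounded first moments.

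On an extension of the space, attach to the jump times $s$ of $X$ pairs $(\Lambda_s,\zeta_s)$ which are independent given $\mathcal X$. Let $\Lambda_s$ have law $\Gamma(s,\cdot)$. Given $\mathcal X$ and $\Lambda_s$, let $\zeta_s$ be centred normal with covariance
$$c_{s-}\circ\Lambda_s^-+c_s\circ\Lambda_s^+, \tag{2.3}$$
where $\circ$ is the entrywise product. Set
$$F=k\sum_{s\le T}\nabla f(\Delta X_s)\cdot\zeta_s .$$
The series converges absolutely, since $\sum_{s\le T}\|\Delta X_s\|^3<\infty$ and $\mathbb E[\|\zeta_s\|\mid\mathcal X]$ is bounded in $s$.

**Theorem 2.3.** *Under Condition 2.2, $V_1\to B_T$ in probability and $\sqrt n(V_k-k^2V_1)\to F$ $\mathcal X$-stably in law. In particular,*
$$\sqrt n(\Phi_n-1)\overset{\mathcal L-s}{\longrightarrow}\frac{F}{k^2B_T}\qquad\text{on }\Omega^{(CoJ)}.$$

For $k=2$ this contains Theorem 3.8 of MV. The entries of $\Lambda_n$ are then the six components of their $Z_n$, and the two Gaussian expressions in their $F_{2,T}^{(CoJ)}$ have covariance (2.3). They assume convergence where (ii) asks only for boundedness, and their non-degeneracy assumption on $\Gamma$ is not needed. The next statement contains their univariate Theorem 2.8.

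**Corollary 2.4.** *Let $Y=Z$ be observed on one grid, and keep only the pairs $(I,I)$ in $\mathcal P_m$. Under Condition 2.2, $V_1\to\sum_{s\le T}(\Delta Y_s)^4$ in probability and $\sqrt n(V_k-kV_1)\to4\sum_{s\le T}(\Delta Y_s)^3\zeta_s^{(1)}$ $\mathcal X$-stably in law.*

## 3 The bootstrap test

### 3.1 Testing procedure

Let $k=2$. The estimates of MV bound every interval in use by the mesh. To make this valid at the right end point, we adopt two conventions for the test. First, $h_n$ also bounds the lengths of the first two intervals of each component that end after $T$. Second, spot estimators and resampling use only intervals and cells inside $[0,T]$.

Fix a bandwidth $w_n$, integers $L_n,M_n$, and constants $\beta>0$ and $\varpi\in(0,1/2)$. The bootstrap of MV has the following ingredients.

*Jump sizes.* Put $y_i=Y(I_i)1_{\{|Y(I_i)|>\beta|I_i|^\varpi\}}$, and define $z_j$ likewise from $Z(J_j)$.

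*Spot covariances.* Let $\hat\kappa_\pm(t)_{ll'}=w_n^{-1}\sum X^{(l)}(I^{(l)}_i)X^{(l')}(I^{(l')}_j)$. The sum runs over overlapping intervals inside $[t-w_n,t)$ for the sign $-$, and inside $[t,t+w_n]$ for the sign $+$. For $C=I_i\cap J_j$, the matrix $\hat c_\pm(C)$ has diagonal entries $\hat\kappa_\pm(t_i^{(1)})_{11}$ and $\hat\kappa_\pm(t_j^{(2)})_{22}$. Its correlation is that of $\hat\kappa_\pm(\sup C)$, clipped to $[-1,1]$, with $0/0=0$.

*Resampling.* Let $\mathcal N(C)$ be the union of the cells $C'$ with $|i_l(C')-i_l(C)|\le L_n$ for $l=1,2$. Let $\hat\Lambda(C)$ be the value of $\Lambda_n$ at a point drawn uniformly from $\mathcal N(C)$. The draws are independent of $\mathcal X$.

*Multipliers.* Given the data and the draws, the vectors $\hat\zeta(C)$ are jointly centred normal, with covariances $\hat c_-(C)\circ\hat\Lambda^-(C)+\hat c_+(C)\circ\hat\Lambda^+(C)$. For $C\ne C'$, the variables $\hat\zeta^{(l)}(C)$ and $\hat\zeta^{(l')}(C')$ are uncorrelated unless $l=l'$ and $i_l(C)=i_l(C')$. The explicit formula of MV has these properties, and we use no others.

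Set
$$\hat F=2\sum_C\nabla f(y_{i_1(C)},z_{i_2(C)})\cdot\hat\zeta(C). \tag{3.1}$$
Let $\hat q_n$ be the $\lfloor(1-\alpha)M_n\rfloor$-th smallest of $M_n$ conditionally independent copies of $|\hat F|$. With denominators cleared, the critical region is
$$\mathcal C_n=\{\sqrt n\,|V_2-4V_1|>\hat q_n\}.$$

### 3.2 Level and consistency

**Condition 3.1.** Condition 2.2 holds, $w_n\to0$, $h_n/w_n\to0$ in probability and $M_n\to\infty$. Moreover:

(i) For distinct $s_1,\dots,s_P\in(0,T)$, the joint law of $\hat\Lambda$ at the cells containing these points, given the scheme, converges weakly in probability to $\bigotimes_p\Gamma(s_p,\cdot)$.

(ii) $\sqrt n\sum_{\mathcal P_1}\big(|I|^{1/2}|J|+|I||J|^{1/2}\big)=O_{\mathbb P}(1)$.

To describe the alternative, let $\overline W$ be an independent scalar Brownian motion. Put $u(I,s)=(\overline W(I\cap[0,s]),\overline W(I\setminus[0,s]))^*$ and
$$Q_n^{(1)}(s)=n\Big(\sum_{\mathcal P_2}-4\sum_{\mathcal P_1}\Big)1_{\{s\in J\}}\,u(I,s)u(I,s)^*.$$
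Define $Q_n^{(2)}$ by exchanging $I$ and $J$.

**Condition 3.2.**

(i) $\sigma$ has no fixed time of discontinuity.

(ii) For $m=1,2$, the functions $G_{m,n}(t)=n\sum|I\cap J|^2$ and $H_{m,n}(t)=n\sum|I||J|$ converge pointwise on $[0,T]$ in probability to functions $G_m$ and $H_m$. Both sums run over the pairs in $\mathcal P_m$ with $I\cap J\subset[0,t]$.

(iii) $Q_n^{(1)}$ and $Q_n^{(2)}$ converge at uniform times to kernels with uniformly bounded first moments.

At the jump times let $Q_s^{(l)}$ be conditionally independent draws from these kernels, and put $v_s^{(l)}=((c^{ll}_{s-})^{1/2},(c^{ll}_s)^{1/2})^*$. Set
$$\Theta=\int_0^T2(c^{12})^2\,d(G_2-4G_1)+\int_0^Tc^{11}c^{22}\,d(H_2-4H_1),$$
$$\Xi=\sum_{s\le T}\sum_{l=1,2}(\Delta X_s^{(3-l)})^2\;v_s^{(l)*}Q_s^{(l)}v_s^{(l)}. \tag{3.2}$$

**Theorem 3.3.** *Assume Condition 3.1. Let $\alpha\in(0,1)$ and let $E\in\mathcal X$ have positive probability.*

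*(a) If $E\subset\Omega^{(CoJ)}$ and $F\ne0$ almost surely on $E$, then $\mathbb P(\mathcal C_n\mid E)\to\alpha$.*

*(b) If Condition 3.2 holds, $E\cap\Omega^{(CoJ)}=\emptyset$ and $(\Theta,\Xi)\ne(0,0)$ almost surely on $E$, then $\mathbb P(\mathcal C_n\mid E)\to1$.*

**Remark 3.4.** This is Theorem 3.12 of MV, with the end point conventions above and three corrections.

1. The estimated correlation has to be clipped for (3.1) to be defined.
2. Their Condition 3.4(iii) multiplies Brownian increments by $n$ instead of $\sqrt n$. We read it with the normalization under which their $D_{m,T}$ is the jump part of the limit of $nV_m/m^2$. In law, $Q_n^{(l)}$ is then a polynomial in their variables and independent normals, which gives Condition 3.2(iii). Also $\Theta=4(2C_{2,T}-C_{1,T})$ and $\Xi=4(D_{2,T}-D_{1,T})$, so the hypothesis in (b) is their Condition 3.11(iv).
3. MV use that the conditional law of $F$ is continuous. This amounts to $F\ne0$, which does not follow from their conditions and cannot be dropped, as the next example shows.

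Our remaining assumptions are contained in their Condition 3.11.

**Example 3.5.** Let $\Pi$ be a Poisson process, and observe $Y=\Pi+W^{(1)}$ and $Z=\Pi-W^{(1)}$ at the times $i/n$. Then $\zeta^{(2)}_s=-\zeta^{(1)}_s$, so $F=0$. On $\{\Pi_T=1\}$ the terms of $V_2-4V_1$ that are linear in the Brownian increments cancel. With probability tending to one, $\hat F=-8\,Y(C)Z(C)W^{(1)}(C)\hat\zeta^{(1)}(C)$ for the cell $C$ containing the jump. Hence $n(V_2-4V_1)-12T$ and $\sqrt n\,\hat q_n$ have limit laws that do not depend on $T$. For large $T$ the limiting rejection probability is therefore close to one.

## 4 Structure of the proofs

The convergence statements below are local. By truncating the coefficients (see Jacod and Protter 2012, Section 4.4.1) we may assume that $b$ and $\sigma$ are bounded and $\|\delta\|\le\gamma$. We may also assume that all times in use lie in a fixed interval $[0,T']$. After compensating the large jumps,
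$$X=X_0+\int_0^\cdot b_s\,ds+X^c+\delta\star(\mu-\nu),\qquad X^c=\int_0^\cdot\sigma_s\,dW_s .$$
Of the drift we use only that $\int_0^{T'}\|b_s\|^2ds\le K$, where $K$ is a generic constant.

Write $\mathbb E_\pi$ for expectation given the scheme. By Markov's inequality, a bound in probability for $\mathbb E_\pi|\xi_n|$ is also one for $\xi_n$. We have $\mathbb E[\|X_t-X_s\|^2\mid\mathcal F_s]\le K(t-s)$. Conditioning from right to left therefore gives
$$\mathbb E_\pi\prod_r\|X(A_r)\|^{e_r}\le K\prod_r|A_r|^{e_r/2},\qquad e_r\in\{1,2\}, \tag{4.1}$$
for up to four disjoint intervals $A_r$ determined by the scheme. An observation interval in $[0,T]$ is covered by its partners in $\mathcal P_1$, so Condition 2.2(ii) gives
$$n\sum_{i:\,I_i^{(l)}\subset[0,T]}|I_i^{(l)}|^2=O_{\mathbb P}(1). \tag{4.2}$$

For $\varepsilon>0$ let $S=(S_1,\dots,S_N)$ list the times of the atoms of $\mu$ in $[0,T]\times\{\gamma>\varepsilon\}$. This vector is independent of $W$ and has a density given $N$. We argue separately on each event $\{N=P\}$. Let $C_p$ be the cell containing $S_p$. With probability tending to one these cells exist and are distinct.

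Call $r_{n,\varepsilon}$ *negligible* if $\lim_{\varepsilon\to0}\limsup_n\mathbb P(|r_{n,\varepsilon}|>\eta)=0$ for all $\eta>0$. Such terms may be dropped when we let first $n\to\infty$ and then $\varepsilon\to0$ (Billingsley 1999, Theorem 3.2).

The jumps of $X$ in $[0,T]$ outside $S$ have size at most $\varepsilon$. Since $X$ is càdlàg, with probability tending to one we have $\|X(C)\|\le2\varepsilon$ for all cells other than the $C_p$. For weights $a_n(C)\ge0$ not depending on $\varepsilon$, it follows that
$$\sum_C\|X(C)\|^2a_n(C)=O_{\mathbb P}(1)\quad\Longrightarrow\quad\sum_{C\notin\{C_p\}}\|X(C)\|^3a_n(C)\ \text{ is negligible.} \tag{4.3}$$

Finally, (2.2) implies, for $\mathcal X$-measurable labels $l_p$, that
$$\big(\xi_n^{(l_p)}(S_p)\big)_{p\le N}\ \text{ converges }\mathcal X\text{-stably, with conditional limit law }\textstyle\bigotimes_p\Gamma^{(l_p)}(S_p,\cdot). \tag{4.4}$$
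Indeed, fix $N$ and the labels, and test $\prod_p\phi_p(\xi_n^{(l_p)}(S_p))$ against a bounded $\mathcal X$-measurable variable. The result is the left side of (2.2) with an integrable $g$, and (2.2) extends to such $g$ by approximation in $L^1$.

### 4.1 Proofs for Section 2

**Lemma 4.1.** *For $(I,J)\in\mathcal P_m$,*
$$Y(I)^2Z(J)^2=\sum_{C\subset I\cap J}\Big[f(X(C))+\nabla f(X(C))\cdot\big(Y(I\setminus C),Z(J\setminus C)\big)\Big]+R,$$
*where $\mathbb E_\pi|R|\le K|I||J|$.*

*Proof.* Cut $I\cup J$ into the at most $2m-1$ cells of $I\cap J$ and at most two further intervals. Expand the left side into monomials $Y(A_1)Y(A_2)Z(A_3)Z(A_4)$, with pieces $A_1,A_2\subset I$ and $A_3,A_4\subset J$.

A piece that occurs at least three times lies in both $I$ and $J$, so it is a cell $C$. The monomials in which $C$ occurs at least three times add up to the square bracket. In every other monomial each piece occurs at most twice, and (4.1) bounds its absolute moment by $K\prod_{r=1}^4|A_r|^{1/2}\le K|I||J|$. ∎

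Near $S_p$ we compare $X$ with
$$\Psi_p(I)=\sigma_{S_p-}W(I\cap[0,S_p])+\sigma_{S_p}W(I\setminus[0,S_p]).$$

**Lemma 4.2.** *Let $\mathcal A_n$ be finite families of intervals, determined by the scheme and $S_p$, whose union shrinks to $S_p$ in probability. Then $\sum_{\mathcal A_n}\|\Psi_p(I)\|^2=O_{\mathbb P}(1)\sum_{\mathcal A_n}|I|$ and*
$$\sum_{I\in\mathcal A_n}\big\|X(I)-\Delta X_{S_p}1_{\{S_p\in I\}}-\Psi_p(I)\big\|^2=o_{\mathbb P}(1)\sum_{I\in\mathcal A_n}|I|.$$

*Proof.* The first claim holds because $\sigma$ is bounded and $W$ is independent of $S$ and the scheme.

For the second, split the intervals at $S_p$ and treat each side separately. Let $\bar\sigma$ be the limit of $\sigma$ at $S_p$ from that side. Choose deterministic $r_n\to0$ such that, with probability tending to one, all intervals lie within $r_n$ of $S_p$. Let $\omega_n$ be the supremum of $\|\sigma_t-\bar\sigma\|$ on this one-sided neighbourhood. Then $\omega_n\to0$ boundedly.

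Fix $\varepsilon'<\varepsilon$ and put $M=(\delta1_{\{\gamma\le\varepsilon'\}})\star(\mu-\nu)$ and $b'=b-\int_{\{\gamma>\varepsilon'\}}\delta\,d\lambda$. Eventually no other atom with $\gamma>\varepsilon'$ lies within $r_n$ of $S_p$. The error on $I=(u,v]$ is then
$$\int_Ib'_t\,dt+(\sigma_u-\bar\sigma)W(I)+\int_I(\sigma_t-\sigma_u)\,dW_t+M(I).$$
The squares of the first two terms sum to $o_{\mathbb P}(1)\sum|I|$, by Cauchy–Schwarz and because $\omega_n\to0$.

Enlarge the initial $\sigma$-algebra to $\mathcal G_0$ by adding the scheme and the restriction of $\mu$ to $\{\gamma>\varepsilon'\}$. In the enlarged filtration $W$ remains a Brownian motion, the rest of $\mu$ remains Poisson, and their stochastic integrals are unchanged (Jacod and Protter 2012, Proposition 2.1.10). The intervals are now known at time zero. By the isometry, the last two terms have $\mathcal G_0$-conditional second moment at most
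$$K|I|\Big(\mathbb E[\omega_n^2\mid\mathcal G_0]+\int_{\{\gamma\le\varepsilon'\}}\gamma^2d\lambda\Big).$$
Let $n\to\infty$ and then $\varepsilon'\to0$. ∎

**Lemma 4.3.** *Let $\xi_n(W)$ be tight random vectors which are functions of the scheme, of $S$, and of the increments of $W$ within $Kh_n$ of the $S_p$. Let $W'$ be a Brownian motion independent of everything else. Then*
$$\mathbb E\,\psi(\theta,\xi_n(W))-\mathbb E\,\psi(\theta,\xi_n(W'))\to0$$
*for every $\mathcal X$-measurable random vector $\theta$ and every bounded continuous $\psi$.*

*Proof.* By tightness it suffices to treat products $\psi_1(\theta)\psi_2(\xi)$. Replace $\psi_1(\theta)$ by its conditional expectation $g(S,W)$. By approximation in $L^1$ we may take $g$ bounded and continuous.

Let $\widetilde W$ have the increments of $W'$ within $Kh_n$ of the $S_p$, and those of $W$ elsewhere. Given $S$ and the scheme, $\widetilde W$ is a Brownian motion. Moreover $\widetilde W\to W$ uniformly in probability. Hence
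$$\mathbb E[g(S,W)\psi_2(\xi_n(W))]=\mathbb E[g(S,\widetilde W)\psi_2(\xi_n(W'))]=\mathbb E[g(S,W)\psi_2(\xi_n(W'))]+o(1).\qquad∎$$

*Proof of Theorem 2.3.*

*Step 1.* Sum Lemma 4.1 over $\mathcal P_k$ and over $\mathcal P_1$. The remainders add up to $O_{\mathbb P}(1/n)$ by Condition 2.2(ii).

Call a cell *interior* if it lies in $(kh_n,T-kh_n)$, and write $\sum'$ for sums over such cells. The other cells have total length at most $Kh_n$, and each lies in at most $k^2$ pairs of $\mathcal P_k$. Since the paths of $X$ are bounded, their brackets are $O_{\mathbb P}(1)\|X(C)\|^2$ uniformly. They contribute $O_{\mathbb P}(h_n)$ in total.

An interior cell $C=I_i\cap J_j$ lies in exactly $k^2$ pairs of $\mathcal P_k$. Summing over these pairs,
$$\sum Y(I\setminus C)=k^2\,Y(I_i\setminus C)+k\sum_{0<|r|<k}(k-|r|)\,Y(I_{i+r}),$$
and likewise for $Z$. Thus the terms with $f(X(C))$, $Y(I_i\setminus C)$ and $Z(J_j\setminus C)$ cancel in $V_k-k^2V_1$. By Condition 2.2(i),
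$$\sqrt n(V_k-k^2V_1)=k\sum\nolimits'\nabla f(X(C))\cdot\zeta_n(C)+o_{\mathbb P}(1), \tag{4.5}$$
where
$$\zeta_n^{(l)}(C)=\sqrt n\sum_{0<|r|<k}(k-|r|)\,X^{(l)}\big(I^{(l)}_{i_l(C)+r}\big).$$

*Step 2.* The intervals in $\zeta_n(C)$ lie in $[0,T]$ and are disjoint from $C$. By (4.1), Cauchy–Schwarz and (4.2), with sums over intervals in $[0,T]$,
$$\mathbb E_\pi\sum\nolimits'\|X(C)\|^2|\zeta_n^{(1)}(C)|\le K\sum_{0<|r|<k}\sum_i\sqrt n\,|I_i|\,|I_{i+r}|^{1/2}\le K\Big(n\sum_i|I_i|^2\Big)^{1/2}=O_{\mathbb P}(1).$$
The same holds for $\zeta_n^{(2)}$. By (4.3), the cells other than the $C_p$ make a negligible contribution to (4.5).

*Step 3.* We have $X(C_p)\to\Delta X_{S_p}$ in probability, and $(\Lambda_n(S_p))_p$ converges stably by (4.4). The diagonal entries in (2.1) then show that the intervals in $\zeta_n(C_p)$ have length $O_{\mathbb P}(1/n)$. So in $\zeta_n(C_p)$ we may replace $X$ by $\Psi_p$, by Lemma 4.2, and then $W$ by $W'$, by Lemma 4.3.

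Given $\mathcal X$ and the scheme, the resulting vectors are centred normal with covariances $c_{S_p-}\circ\Lambda_n^-(S_p)+c_{S_p}\circ\Lambda_n^+(S_p)$. They are independent once the neighbourhoods of the $S_p$ are disjoint. By (4.4), the contribution of the $C_p$ to (4.5) converges stably to $k\sum_p\nabla f(\Delta X_{S_p})\cdot\zeta_{S_p}$. This tends to $F$ as $\varepsilon\to0$.

*Step 4.* In the expansion of $V_1$ from Step 1, the interior gradient terms are bounded by
$$O_{\mathbb P}(1)\sum\nolimits'\|X(C)\|^2\big(|Y(I_i\setminus C)|+|Z(J_j\setminus C)|\big),$$
which is $O_{\mathbb P}(h_n^{1/2})$ by (4.1). Hence $V_1=\sum'f(X(C))+o_{\mathbb P}(1)$. Now (4.3) with $a_n(C)=\|X(C)\|$ gives $V_1\to B_T$. ∎

*Proof of Corollary 2.4.* An interior cell now lies in $k$ pairs instead of $k^2$. Step 1 therefore gives (4.5) for $V_k-kV_1$, without the leading factor $k$. The other steps are unchanged, and $\nabla f(x,x)\cdot(\zeta,\zeta)=4x^3\zeta$. ∎

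### 4.2 Proofs for Section 3

Assume Condition 3.1, and write $\mathbb E^*$ for expectation given $\mathcal X$ and the scheme. Put $\ell(C)=\mathbb E^*[\hat\Lambda^-(C)_{11}+\hat\Lambda^+(C)_{11}]$ and $\ell_j=\max_{C\subset J_j}\ell(C)$, with $\max\emptyset=0$. The following three lemmas are proved in Section 5.

**Lemma 4.4.** *We have $\sum_j|J_j|\ell_j=O_{\mathbb P}(1)$, and likewise with the components exchanged.*

**Lemma 4.5.** *In probability, $\hat c_-(C_p)\to c_{S_p-}$ and $\hat c_+(C_p)\to c_{S_p}$.*

**Lemma 4.6.** *Assume Condition 3.2 and $\delta^{(1)}\delta^{(2)}=0$ on $[0,T]$. Write $V_m(U)$ for $V_m$ computed from a process $U$. Then:*

*(a) $\mathbb E_\pi[Y(I)^2Z(J)^2]\le K|I||J|$ for all intervals determined by the scheme with $I\cap J\subset[0,T]$.*

*(b) $nV_1(X-X^c)\to0$ in probability.*

*(c) $n(V_2-4V_1)\to\Theta+\Xi$ $\mathcal X$-stably, and $\Theta+\Xi\ne0$ almost surely on $\{(\Theta,\Xi)\ne(0,0)\}$.*

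*Proof of Theorem 3.3(a).*

*Step 1.* We show that the cells other than the $C_p$ are negligible in (3.1), in $\mathbb E^*$-mean. For $C=I_i\cap J_j$, an expansion as in Lemma 4.1 gives
$$\|\nabla f(y_i,z_j)\|\le K\|X(C)\|^3+R(C),\qquad\mathbb E_\pi R(C)\le K\big(|I_i|^{1/2}|J_j|+|I_i||J_j|^{1/2}\big).$$
The entries of $\hat\Lambda$ are at most $nh_n$. Those of $w_n\hat c_\pm$ are bounded by the realized variances on $[0,T]$, which are $O_{\mathbb P}(1)$. Since $h_n/w_n\to0$, we get $\max_C\mathbb E^*\|\hat\zeta(C)\|=o_{\mathbb P}(\sqrt n)$. Condition 3.1(ii) thus disposes of the terms $R(C)$.

Next, $\mathbb E^*|\hat\zeta^{(1)}(C)|\le\hat c_-(C)_{11}+\hat c_+(C)_{11}+\ell(C)$, and $\hat c_\pm(C)_{11}$ involves only intervals disjoint from $C$. By (4.1) and Lemma 4.4,
$$\mathbb E_\pi\sum_C\|X(C)\|^2\,\mathbb E^*|\hat\zeta^{(1)}(C)|\le K\sum_C|C|\,(1+\ell(C))=O_{\mathbb P}(1).$$
The same holds for $\hat\zeta^{(2)}$, and (4.3) proves the claim.

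*Step 2.* At $C_p$ the thresholded increments converge to $\Delta X_{S_p}$. Given the data and the draws, the $\hat\zeta(C_p)$ are eventually independent. Combine Lemma 4.5 with Condition 3.1(i), integrated over the law of $S$, and let $\varepsilon\to0$. It follows that the conditional law of $\hat F$ converges weakly in probability to the law of $F$ given $\mathcal X$.

On $E$ the latter is a mixture of non-degenerate centred normal laws. So the conditional distribution function of $|F|$ is continuous and strictly increasing on $[0,\infty)$. Let $q$ be its $(1-\alpha)$-quantile. Chebyshev's inequality for the empirical distribution function at $q\pm\eta$ gives $\hat q_n\to q$ in probability on $E$. By Theorem 2.3,
$$\mathbb P(\mathcal C_n\cap E)\to\mathbb P(\{|F|>q\}\cap E)=\alpha\,\mathbb P(E).\qquad∎$$

*Proof of Theorem 3.3(b).*

*Step 1.* Let $D=\{(s,z):s\le T,\ \delta^{(1)}\delta^{(2)}(s,z)\ne0\}$, so that $\mu(D)=0$ on $E$. For $D_\varepsilon=D\cap\{\gamma>\varepsilon\}$, the process $1_{\{1_{D_\varepsilon}\star\mu=0\}}\exp(1_{D_\varepsilon}\star\nu)$ is the stochastic exponential of $-1_{D_\varepsilon}\star(\mu-\nu)$, and it has mean one. Fatou's lemma gives $\mathbb E[1_Ee^{\nu(D)}]\le1$.

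Thus $\nu(D)<\infty$ on $E$, and there $(\delta1_D)\star(\mu-\nu)=-(\delta1_D)\star\nu$. This is a drift whose density has square integral at most $K\nu(D)$. After stopping it when $1_D\star\nu$ exceeds a large constant, we may assume $\delta^{(1)}\delta^{(2)}=0$ on $[0,T]$.

*Step 2.* By Lemma 4.6(c) it suffices to prove $\sqrt n\,\hat q_n\to0$. Since $\mathbb E^*\hat q_n\le\mathbb E^*|\hat F|/\alpha$, we show $\sqrt n\,\mathbb E^*|\hat F|\to0$. By symmetry we consider only the terms with $\hat\zeta^{(1)}$.

Let $s_j=w_n^{-1}\sum Y(I_i)^2$, summed over the $I_i\subset[0,T]$ that lie within $w_n+h_n$ of $J_j$. For fixed $j$, the variables $\hat\zeta^{(1)}(C)$ with $C\subset J_j$ are uncorrelated and have variance at most $s_j\ell_j$. With $i$ running over the partners of $j$ in $\mathcal P_1$, we get
$$\sqrt n\,\mathbb E^*\Big|\sum_{j}\sum_iy_iz_j^2\,\hat\zeta^{(1)}(I_i\cap J_j)\Big|\le\sum_jz_j^2\Big(ns_j\ell_j\sum_iy_i^2\Big)^{1/2}\le\Big(n\sum_{\mathcal P_1}y_i^2z_j^2\Big)^{1/2}\Big(\sum_jZ(J_j)^2s_j\ell_j\Big)^{1/2}.$$
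The last factor is $O_{\mathbb P}(1)$ by Lemmas 4.6(a) and 4.4.

The paths of $X^c$ are Hölder continuous of some order larger than $\varpi$. Hence, with probability tending to one, $\|X^c(I)\|\le\beta|I|^\varpi/2$ whenever $|I|\le h_n$. Then $|y_i|\le2|(Y-Y^c)(I_i)|$, and similarly for $z_j$. The first factor is therefore at most $4(nV_1(X-X^c))^{1/2}$, which vanishes by Lemma 4.6(b). ∎

## 5 Appendix: Proofs of the lemmas in Section 4.2

*Proof of Lemma 4.4.* The number $\ell(C)$ is the average of $n(|I_{i_1(s)-1}|+|I_{i_1(s)+1}|)$ over $s\in\mathcal N(C)$. Choose $C^j\subset J_j$ with $\ell(C^j)=\ell_j$. An interval $J_j$ that crosses $T$ contributes at most $2nh_n^2$. The others fall into two classes.

*Class 1: $J_j\subset\mathcal N(C^j)$.* We adapt the index shift used by MV. Fix a cell $C'$. If $C'\subset\mathcal N(C^j)$, then $C^j\subset\mathcal N(C')$. Cut the interval $\mathcal N(C')$ in two at $\sup C'$. Within each part both indices vary by at most $L_n$, so a part that contains $C^j$ is contained in $\mathcal N(C^j)$. At most three of the $J_j$ meet $\mathcal N(C')$ without lying in one part. Hence
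$$\sum_{j\text{ in class 1}:\ C'\subset\mathcal N(C^j)}\frac{|J_j|}{|\mathcal N(C^j)|}\le2+3 .$$
Summing over $C'$, this class contributes at most $5n\sum_i|I_i|(|I_{i-1}|+|I_{i+1}|)$, which is $O_{\mathbb P}(1)$ by (4.2).

*Class 2: $J_j\not\subset\mathcal N(C^j)$.* Then the interior of $J_j$ contains at least $L_n+1$ observation times of $Y$. Also $\ell_j\le2n|I_{i(j)}|$ for some index with $|i(j)-i_1(C^j)|\le L_n+1$. Together these facts show that at most four $j$ in this class share the same $i(j)$. The class contributes at most $n\sum_j|J_j|^2+4n\sum_i|I_i|^2=O_{\mathbb P}(1)$. ∎

*Proof of Lemma 4.5.* Each sum $\hat\kappa_\pm(\cdot)_{ll'}$ in $\hat c_\pm(C_p)$ uses only intervals on the corresponding side of $S_p$. We regroup its pairs $(I,J)$. For each $J$, merge all $I\subset J$ into one interval. For each $I$, merge all $J\subsetneq I$. In the remaining pairs each interval occurs at most twice.

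The sum becomes $w_n^{-1}\sum_rX^{(l)}(A_r)X^{(l')}(A'_r)$. All these intervals have length at most $h_n$, each of the two families covers a point at most four times, and $\sum_r|A_r\cap A'_r|=w_n+O(h_n)$. By Lemma 4.2 and Cauchy–Schwarz we may replace $X$ by $\Psi_p$.

Given $S$ and the scheme, $w_n^{-1}\sum_rW^{(a)}(A_r)W^{(a')}(A_r')$ has mean $1_{\{a=a'\}}+O(h_n/w_n)$. Its variance is at most
$$w_n^{-2}\sum_{r,r'}\big(|A_r\cap A_{r'}||A'_r\cap A'_{r'}|+|A_r\cap A'_{r'}||A'_r\cap A_{r'}|\big)\le Kh_n/w_n .$$
So all entries of $\hat\kappa_\pm$ are consistent. This proves the claim when both limiting variances are positive. If one of them is zero, clipping forces the off-diagonal entry of $\hat c_\pm(C_p)$ to tend to zero, as required. ∎

*Proof of Lemma 4.6.* The separation into a continuous term and cross terms at the large jumps follows Jacod and Todorov (2009) and Martin and Vetter (2018).

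*Step 1.* Let $U,U'$ be martingales without common jumps on $[0,T]$, with $d\langle U\rangle\le a\,dt$ and $d\langle U'\rangle\le a'dt$. For $A=(s,t]\subset[0,T]$, integration by parts gives
$$U(A)U'(A)=\int_A(U_{r-}-U_s)\,dU'_r+\int_A(U'_{r-}-U'_s)\,dU_r+\langle U^c,U'^c\rangle(A).$$
Each term has second moment at most $aa'|A|^2$. Splitting $I\cup J$ into $I\cap J$ and at most two other pieces, and conditioning successively, we obtain
$$\mathbb E_\pi[U(I)^2U'(J)^2]\le Kaa'|I||J|\qquad\text{if }I\cap J\subset[0,T]. \tag{5.1}$$
A squared drift increment is at most $|I|\int_I\|b_s\|^2ds$. This is at most $K|I|$, and it is uniformly $o(|I|)$ as $|I|\to0$. Part (a) follows.

*Step 2.* Let $X'=(Y',Z')$ be $X$ with the jumps at the $S_p$ removed. Eventually each $I\cup J$ contains at most one $S_p$, and at most one component jumps there. If $Z$ jumps at $S_p\in J$, then
$$Y(I)^2Z(J)^2-Y'(I)^2Z'(J)^2=\big((\Delta Z_{S_p})^2+o_{\mathbb P}(1)\big)Y'(I)^2$$
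uniformly over such pairs. Moreover,
$$\mathbb E_\pi\sum_pn\sum_{\mathcal P_m}1_{\{S_p\in J\}}|I|\le\lambda(\gamma>\varepsilon)\,n\sum_{\mathcal P_m}|I||J|=O_{\mathbb P}(1).$$
Lemma 4.2 now gives, for $m=1,2$,
$$nV_m=nV_m(X')+n\sum_p\sum_{\mathcal P_m}\Big[(\Delta Z_{S_p})^21_{\{S_p\in J\}}\Psi_p^{(1)}(I)^2+(\Delta Y_{S_p})^21_{\{S_p\in I\}}\Psi_p^{(2)}(J)^2\Big]+o_{\mathbb P}(1). \tag{5.2}$$

With probability tending to one, on the intervals in use $X'$ is the sum of $X^c$, a drift and $(\delta1_{\{\gamma\le\varepsilon\}})\star(\mu-\nu)$. Expand $Y'(I)Z'(J)$ accordingly. Every product other than $Y^c(I)Z^c(J)$ contains a drift, or a martingale with $a=\int_{\{\gamma\le\varepsilon\}}\gamma^2d\lambda$. By Step 1 and Minkowski's inequality, $nV_m(X')-nV_m(X^c)$ is negligible. Applied to $X-X^c$, whose volatility is zero, this and (5.2) prove (b).

*Step 3.* For a pair $(I,J)$ let $\tau=\inf(I\cup J)$. By Condition 3.2(i), $\sigma$ is uniformly continuous in $L^4$. So the Burkholder–Davis–Gundy inequality lets us replace $X^c$ by $\sigma_\tau W$ in each summand of $nV_m(X^c)$, with total error $o_{\mathbb P}(1)$.

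The new summand of $V_m$ has $L^2$-norm at most $K|I||J|$. Its conditional mean at time $\tau$ is $c_\tau^{11}c_\tau^{22}|I||J|+2(c_\tau^{12})^2|I\cap J|^2$. Two centred summands are orthogonal unless their sets $I\cup J$ meet, and the pairs meeting a given one satisfy $\sum|I'||J'|\le Kh_n^2$. Given the scheme, $n$ times the centred sum therefore has second moment $O_{\mathbb P}(nh_n^2)=o_{\mathbb P}(1)$.

In the means we may replace $\tau$ by $\sup(I\cap J)$, which turns their sum into integrals against $G_{m,n}$ and $H_{m,n}$. By Fubini's theorem, $c$ is almost surely continuous almost everywhere for the limit measures. Hence, in probability,
$$nV_m(X^c)\to\int_0^T2(c^{12})^2\,dG_m+\int_0^Tc^{11}c^{22}\,dH_m .$$

*Step 4.* Up to a negligible term we now have $n(V_2-4V_1)=\Theta+\Xi_{n,\varepsilon}(W)$, where $\Xi_{n,\varepsilon}$ collects the double sums in (5.2). It is a finite combination, with $\mathcal X$-measurable coefficients, of tight quadratic forms in the increments of $W$ near the $S_p$. By Lemma 4.3 we may replace $W$ by $W'$.

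Given $\mathcal X$ and the scheme, $\Xi_{n,\varepsilon}(W')$ eventually has the law of the sum (3.2) restricted to the $S_p$, with $Q_n^{(l)}(S_p)$ in place of $Q_{S_p}^{(l)}$. At most one label $l$ contributes for each $p$. The convergence in (c) follows from (4.4) on letting $\varepsilon\to0$.

It remains to exclude cancellation between $\Theta$ and $\Xi$. Consider the functions $|I\cap J|^2$, $|I||J|$ and $\varrho(I)\varrho'(J)$, where $\varrho,\varrho'$ are measures. On a pair of $\mathcal P_2$, each is at least the sum of its values on the pairs of $\mathcal P_1$ contained in it. Every pair with an interior cell is contained in four pairs of $\mathcal P_2$, and the boundary pairs contribute $O(nh_n^2)$ to $G_{1,n}$ and $H_{1,n}$. Hence $\Theta\ge0$. Taking a point mass at $S_p$ and the conditional variance measure of the frozen process for $\varrho'$ and $\varrho$, or conversely, shows that $\Xi_{n,\varepsilon}(W')$ eventually has non-negative conditional mean.

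By Carbery and Wright (2001, Theorem 8), every polynomial $g$ of degree at most two in a Gaussian vector satisfies $\mathbb P(|g|<\eta\,\mathbb E|g|)\le K\sqrt\eta$, with an absolute constant $K$. Therefore
$$\mathbb P\big(|\Theta+\Xi_{n,\varepsilon}(W')|<\eta\Theta\big)\le K\sqrt\eta+o(1).$$
The inequality in this event is strict, so by the portmanteau theorem the bound passes to the limit as $n\to\infty$ and $\varepsilon\to0$. Letting $\eta\to0$ gives $\mathbb P(\Theta>0,\ \Theta+\Xi=0)=0$, which completes (c). ∎
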